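# Variational Sturmian Approximation with Complex Energies: The optimal rate of convergence for the quartic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational Sturmian approximation is extended by giving each harmonic oscillator Sturmian its own complex energy parameter. For the Hamiltonian $p^2+gx^2+x^4$ in any dimension, the smallest eigenvalue error attainable with $k$ such Sturmians is proved to be $\exp[-2\pi k-2\kappa gk^{1/3}+O(\log k)]$, with an explicit constant $\kappa\approx0.918$. A single set of parameters attains this rate for every fixed level and makes all but $O(\log k)$ roots of the secular equation accurate. By contrast, the original one-parameter approximation does not converge for the even levels in one dimension. No choice of real parameters, including the optimally scaled oscillator basis, has error below $(2+\sqrt3)^{-2k-o(k)}$.

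## I. Introduction

The Sturmians of a potential $V_0$ are the bound solutions of $(p^2+\beta V_0)\phi=\mathcal E\phi$, where the energy $\mathcal E$ is prescribed and the coupling $\beta$ serves as the eigenvalue. Those of the harmonic oscillator were studied in Refs. [2,3], and the square-integrable ones are known to be incomplete [3]. Mostafazadeh [1] diagonalized the Hamiltonian in a few of them and fixed $\mathcal E$ variationally. He obtained good values for quartic oscillators at orders zero to two, but gave no error estimate.

Later calculations reach much higher accuracy with a complete basis and an optimized length scale [4,5]. Hu and Yu [6] have analyzed the exponential convergence that such scaling produces in Hermite expansions. Gaussians of complex width are an established numerical tool in few-body physics [7]. For Gaussians of free real width, Darrow [8] has found sharp root-exponential rates for functions with singularities. We know of no earlier determination of the optimal eigenvalue error for complex widths.

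Here we determine this error for the quartic oscillator, up to a power of the number of basis functions, and construct a basis that attains it. We use two known ideas.

The first is that the quartic oscillator commutes with an integral operator with an Airy kernel. For this we refer to Hallnäs and Langmann [9], who credit earlier work of Truong, and to Ganor [10], Tracy and Widom [11], and Shen and Serkh [12]. Ganor obtained the decay $e^{-\pi n}$ of its eigenvalues for $g=0$ by WKB matching. Lemma 1 below follows that comparison, with error bounds and for all $g$.

The second is the Adamyan–Arov–Krein (AAK) theory of Hankel operators [13], whose use for exponential sums is well known [14].

Section II shows that the approximation of Ref. [1] does not converge. Section III introduces complex energies and states the main theorem, which is proved in section IV. Section V establishes the limit of accuracy of real parameters and treats the quartic examples of Ref. [1]. Section VI contains concluding remarks.

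## II. Sturmian Approximation with a Single Energy

After a rescaling, every isotropic quartic oscillator has the Hamiltonian
$$H=-\Delta+g|x|^2+|x|^4,\qquad x\in\mathbb R^d,\quad g\in\mathbb R .$$
Fix a homogeneous harmonic polynomial $Y$ of degree $\ell$. For $d=1$ this means $Y=1$ or $Y=x$. Put
$$\psi=Y(x)F(r),\qquad r=c|x|^2,\qquad c=4^{-1/3},\qquad a=\ell+\tfrac d2,\qquad b=cg .$$
On such functions $H$ acts as $4cL$, where
$$LF=-rF''-aF'+(r^2+br)F\quad\text{in }L^2\big((0,\infty),r^{a-1}dr\big).\tag{1}$$
Let $E_0<E_1<\cdots$ be the levels in this sector. The eigenfunctions $F_n$ are entire, and we normalize them by $F_n(0)=1$. We write $\|\cdot\|$ for the norm in (1) and $\|\cdot\|_2$ for the unweighted $L^2$ norm. The energy norm is
$$\|F\|_H^2=\int_0^\infty\big(r|F'|^2+(1+r^2)|F|^2\big)r^{a-1}dr .$$
The positive constants $A$ and $C$ may change from line to line. They depend only on $a$ and $g$, and also on $n$ when the level is fixed.

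For a trial space $X$ of dimension greater than $n$, let $E_n(X)\ge E_n$ be the $(n+1)$-th smallest Rayleigh–Ritz value. We need two standard estimates. First, for fixed $n$,
$$\operatorname{dist}_H(F_n,X)^2\le C\,[E_n(X)-E_n].\tag{2}$$
To see this, take a unit vector $v$ in the span of the first $n+1$ Ritz vectors that is orthogonal to $F_0,\dots,F_{n-1}$. Its eigenfunction coefficients obey $\sum_{j>n}(E_j-E_n)|v_j|^2\le E_n(X)-E_n$. This gives (2) when the right-hand side is small, and otherwise (2) is trivial.

Second, suppose that $\operatorname{dist}_H(F_j/\|F_j\|,X)\le\eta$ for all $j\le n$, and that $4(n+1)\eta^2\le1$. Then, uniformly in $n$,
$$E_n(X)-E_n\le C(n+1)\eta^2.\tag{3}$$
Indeed, linear extension sends each unit vector $F\in\operatorname{span}(F_0,\dots,F_n)$ to some $v=F+w\in X$ with $\|w\|_H^2\le(n+1)\eta^2$. Thus $\|v\|\ge\frac12$. The components of $v$ and $w$ above $E_n$ coincide, so $\langle v,(H-E_n)v\rangle\le C\|w\|_H^2$. The min–max principle gives (3).

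Now let $d=1$ and $\ell=0$. The approximation of Ref. [1] uses subspaces of the span $\mathcal V_{\mathcal E}$ of the even solutions of
$$-\phi_\nu''+\beta_\nu x^2\phi_\nu=\mathcal E\phi_\nu,\qquad\beta_\nu=\mathcal E^2/(2\nu+1)^2 .$$

**Proposition 1.** *For each even eigenfunction, $\inf_{\mathcal E>0}\operatorname{dist}_H(F_n,\mathcal V_{\mathcal E})>0$. Hence $E_n(X)-E_n$ has a positive lower bound that is independent of $\mathcal E$ and of the finite-dimensional space $X\subset\mathcal V_{\mathcal E}$.*

*Proof.* Let $\psi(x)=F_n(cx^2)$. Suppose that $u_i\in\mathcal V_{\mathcal E_i}$ tends to $\psi$ in the energy norm, and hence uniformly. We may assume that $\mathcal E_i\to\mathcal E\in[0,\infty]$.

Suppose first that $\mathcal E<\infty$. The Sturmians are orthogonal in $L^2(x^2dx)$. They are eigenfunctions of $D_i=x^{-2}(\partial_x^2+\mathcal E_i)$ with eigenvalues in $(0,\mathcal E_i^2]$. Therefore $\|xD_i^pu_i\|_2\le\mathcal E_i^{2p}\|xu_i\|_2$. Taking distributional limits on $x\ne0$ gives $xD^p\psi\in L^2$, where $D=x^{-2}(\partial_x^2+\mathcal E)$. Since $\psi(0)=1$ and
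$$D\psi=\big[(\mathcal E-E_n)x^{-2}+g+x^2\big]\psi,$$
we must have $\mathcal E=E_n$. Then $D^2\psi=x^{-2}(2\psi+4x\psi')+(g+x^2)^2\psi$, which contradicts $xD^2\psi\in L^2$.

For $\mathcal E=\infty$, it suffices to find $U\in L^1$ that annihilates $\mathcal V_1$ and has $\int U\ne0$. Indeed, $\int U(y)u_i(y/\sqrt{\mathcal E_i})\,dy$ would then vanish for every $i$ while tending to $\int U$.

Let $\chi_\tau$ be the even solution of $\chi''+(\tau^2y^2+1)\chi=0$ with $\chi(0)=1$. Green's identity gives $\int y^2\chi_\tau\phi\,dy=0$ for all $\phi\in\mathcal V_1$. Choose a nonzero $\theta\ge0$ in $C_c^\infty(1,2)$ and set
$$U(y)=y^2\int\theta(\tau)\chi_\tau(y)\,d\tau .$$
We have $\chi_\tau=e^{-z/2}{}_1F_1(\frac14+\frac i{4\tau};\frac12;z)$ with $z=i\tau y^2$. The large-argument expansion of ${}_1F_1$ [15] gives, uniformly for $1\le\tau\le2$,
$$\chi_\tau(y)=\operatorname{Re}\big[e^{i\tau y^2/2}y^{-1/2+i/(2\tau)}\big(c_0(\tau)+c_1(\tau)y^{-2}\big)\big]+O(y^{-9/2}),$$
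with smooth $c_0$ and $c_1$. Two integrations by parts in $\tau$ give $U=O(y^{-5/2}\log^2y)$, so $U\in L^1$.

Finally, $w_\tau(s)=\int\chi_\tau e^{-sy^2/2}dy$ satisfies $2(s^2+\tau^2)w_\tau'=(1-s)w_\tau$ and is positive for large $s$. It therefore extends to a positive function on $s\ge0$. Consequently
$$\int U=-2\lim_{s\to0}\int\theta\,w_\tau'(s)\,d\tau=-\int\theta\,\tau^{-2}w_\tau(0)\,d\tau<0 .$$
The last assertion of the proposition follows from (2). ∎

## III. Sturmian Approximation with Complex Energies

The lowest oscillator Sturmian of our sector with energy parameter $\mathcal E=4acs$ is $Ye^{-sr}$. It is square-integrable for every complex $s$ with $\operatorname{Re}s>0$. We take $k$ such parameters and define
$$X(s_1,\dots,s_k)=\Big\{v:\ \prod_{j=1}^k\Big(\frac d{dr}+s_j\Big)v=0\Big\}.\tag{4}$$
For distinct $s_j$ this is the span of $k$ Sturmians. The secular equation is then $\det(W-ET)=0$, where, with $z=\bar s_i+s_j$,
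$$T_{ij}=\Gamma(a)z^{-a},\qquad W_{ij}=4c\,T_{ij}\Big[\frac{a(\bar s_is_j+b)}z+\frac{a(a+1)}{z^2}\Big].$$
If all $s_j$ equal one real number, (4) is the span of the first $k$ eigenfunctions of a harmonic oscillator in this sector. Thus the family (4) includes the optimized oscillator basis of Ref. [4], as well as all bases of centered Gaussians.

The variational prescription is to minimize $E_n(X)$ over $s_1,\dots,s_k$. We shall show that the following choice is optimal up to a power of $k$. Consider the Hankel operator
$$(K\phi)(r)=\int_0^\infty\operatorname{Ai}(r+y+b)\phi(y)\,dy\quad\text{on }L^2(0,\infty).$$
Let $\sigma_0\ge\sigma_1\ge\cdots$ be the moduli of its eigenvalues, and let $f_0,f_1,\dots$ be the corresponding eigenfunctions. We use a hat for the Laplace transform, $\hat f(s)=\int_0^\infty e^{-sr}f(r)\,dr$. Define $X_k$ to be the space (4) whose parameters are the zeros of $\hat f_k$ in $\operatorname{Re}s>0$. These parameters do not depend on $n$, $d$ or $\ell$.

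Finally, put
$$\Phi(t)=\pi t+\kappa g\,t^{1/3},\qquad\kappa=6^{1/3}J^{4/3},\qquad J=\int_0^1\frac{t^2dt}{\sqrt{1-t^4}} .$$

**Theorem.** *Fix $d$, $\ell$ and $g$, and let $k\ge2$.*

*(i) The function $\hat f_k$ has exactly $k$ zeros in $\operatorname{Re}s>0$. They are simple and form a set closed under complex conjugation.*

*(ii) There is a constant $A$, independent of $k$ and $n$, such that*
$$0\le E_n(X_k)-E_n\le k^Ae^{-2[\Phi(k)-\Phi(n)]}\tag{5}$$
*for every $n<k$ for which the right-hand side is at most $1$.*

*(iii) For each $n$ there is a constant $A_n$ such that every space (4) with $k>n$ satisfies*
$$E_n(X)-E_n\ge k^{-A_n}e^{-2\Phi(k)}.\tag{6}$$

In particular, for every fixed level,
$$\boxed{\ \inf_{s_1,\dots,s_k}\big[E_n(X)-E_n\big]=\exp\big[-2\pi k-2\kappa g\,k^{1/3}+O(\log k)\big].\ }\tag{7}$$

## IV. Error Bounds for the Complex Sturmians

### The Airy Integral Equation

Write $N=n+2$. The symbol $N^{O(1)}$ denotes a quantity between $N^{-A}$ and $N^A$.

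**Lemma 1.** *For all real $r$,*
$$\Lambda_nF_n(r)=\int_0^\infty\operatorname{Ai}(r+y+b)F_n(y)y^{a-1}dy,\qquad|\Lambda_n|=N^{O(1)}e^{-\Phi(n)}.\tag{8}$$
*Moreover, for each fixed $i\ge0$ there is a constant $A_i$ such that*
$$\|F_n\|=N^{O(1)},\qquad|F_n^{(i)}(r)|\le N^{A_i}e^{-r/N}\quad(r\ge0).\tag{9}$$

*Proof.* Each $F_n$ and its derivatives decay faster than any exponential. Airy's equation gives $(L_r-L_y)\operatorname{Ai}(r+y+b)=0$. The integral in (8) is therefore an entire solution of the eigenvalue equation of $F_n$, and hence a multiple of $F_n$.

Set $r=c\rho^2$ and substitute $y=t/\sqrt r$. By dominated convergence, as $\rho\to\infty$,
$$\Lambda_nF_n(r)\sim\Gamma(a)r^{-a/2}\operatorname{Ai}(r+b)\sim C\rho^{-a-1/2}e^{-\rho^3/3-g\rho/2},\tag{10}$$
where $C$ does not depend on $n$. Thus $\Lambda_n\ne0$, and it remains to consider large $E=E_n$.

The function $u(\rho)=F_n(c\rho^2)$ satisfies
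$$u''+\frac{2a-1}\rho u'+Qu=0,\qquad Q=E-g\rho^2-\rho^4,\qquad u(0)=1,\quad u'(0)=0 .$$
Let $\rho_+\sim E^{1/4}$ be the positive zero of $Q$. Put $h=h_0E^{-1/4}$, where $h_0$ is a large constant. We follow $u$ through four intervals.

1. On $[0,E^{-1/2}]$ the rescaled equation tends to a Bessel equation. Hence $Eu^2+u'^2\asymp E$, and $u$ has $O(1)$ zeros.

2. On $[E^{-1/2},\rho_+-h]$ write $\sqrt Q\,u=R\sin\vartheta$ and $u'=R\cos\vartheta$. Then
$$|\vartheta'-\sqrt Q|+|R'/R|\le C\big(\rho^{-1}+|Q'|/Q\big).$$
The integral of the right-hand side is $O(\log E)$.

3. On $[\rho_+-h,\rho_++h]$ we have $Q=O(h^{-2})$. Hence $u^2+h^2u'^2$ changes by a bounded factor, and $u$ has $O(1)$ zeros.

4. On $[\rho_++h,\infty)$ the function $\rho^{a-1/2}u$ is the decaying solution of $U''=(|Q|+\tilde q)U$, with $\tilde q=(2a-1)(2a-3)/(4\rho^2)$. By Olver's theorem [16, Ch. 6, Thm. 2.1], it is a multiple of $|Q|^{-1/4}e^{-\int\sqrt{|Q|}}(1+\varepsilon)$. Here $|\varepsilon|$ and $\frac12|Q|^{-1/2}|\varepsilon'|$ are at most $e^{\mathcal V/2}-1$, where
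$$\mathcal V=\int_{\rho_++h}^\infty\Big||Q|^{-1/4}\big(|Q|^{-1/4}\big)''-\tilde q\,|Q|^{-1/2}\Big|\,d\rho=O(h_0^{-3/2})+o(1).$$
We fix $h_0$ so that $|\varepsilon|\le\frac12$. Then $u$ has no zeros in this interval.

It follows that $u$ and $u'$ are bounded by a power of $E$ up to $\rho_++h$. Beyond that point, uniformly in $\rho$,
$$|u(\rho)|=E^{O(1)}\rho^{1/2-a}|Q|^{-1/4}\exp\Big(-\int_{\rho_+}^\rho\sqrt{|Q|}\Big).\tag{11}$$
Since $u$ has $n$ positive zeros, we also obtain
$$S(E,g):=\int_0^{\rho_+}\sqrt Q\,d\rho=\pi n+O(\log E).\tag{12}$$

Thus $E\asymp n^{4/3}$ and $c\rho_+^2=O(n^{2/3})$. These estimates and the differential equation give the pointwise bounds in (9) for $i=0$, and for all $i$ when $r\ge1$. For $r\le1$, differentiate repeatedly the identity
$$F_n'(r)=\int_0^1t^{a-1}\big(t^2r^2+btr-E/(4c)\big)F_n(tr)\,dt .$$
The lower bound on $\|F_n\|$ follows from $F_n(0)=1$ and the bound on $F_n'$.

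Next, apply Cauchy's theorem to $(z^4+gz^2-E)^{1/2}=z^2+g/2+O(z^{-2})$ on a quarter disc of radius $\rho$ in the first quadrant, and take real parts. The real axis contributes $\int_{\rho_+}^\rho\sqrt{|Q|}$. The arc contributes $-\rho^3/3-g\rho/2+o(1)$. The imaginary axis contributes $S(E,-g)$. The sum vanishes, so comparison of (10) and (11) yields
$$|\Lambda_n|=E^{O(1)}e^{-S(E,-g)} .$$
By scaling,
$$S(E,\pm g)=IE^{3/4}\mp\tfrac12gJE^{1/4}+O(E^{-1/4}),\qquad I=\int_0^1\sqrt{1-t^4}\,dt=\frac\pi{6J}.$$
Equation (12) now gives $E^{1/4}=(6Jn)^{1/3}+O(n^{-1/3})$. Hence $S(E,-g)=\Phi(n)+O(\log N)$. ∎

For $a=1$, Eq. (8) says that the $F_n$ form a complete orthogonal system of eigenfunctions of $K$. So the $f_j$, normalized by $f_j(0)=1$, are these functions sorted by $|\Lambda_n|$. Since $\Phi'\to\pi$, sorting moves the $n$-th term by $O(\log N)$ places. Consequently
$$\sigma_k=k^{O(1)}e^{-\Phi(k)},\tag{13}$$
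and $f_0,\dots,f_k$ obey (9) with $N\le Ck$.

The $\sigma_j$ are distinct [11]. For completeness, let $\lambda_j$ be the eigenvalue of $f_j$. The symmetry of the differentiated kernel gives
$$\lambda_i\int f_i^{(p)}f_j=\lambda_j\int f_if_j^{(p)} .$$
If $\lambda_i=-\lambda_j$, the case $p=1$ gives $f_i(0)f_j(0)=0$, which is false. If $\lambda_i=\lambda_j$, the case $p=2$ gives $f_i'(0)=f_j'(0)$. This forces $i=j$, because $-f_j'(0)$ is the eigenvalue of $L$ on $f_j$.

We now use the following part of the AAK theorem [13; 17, Ch. 4]. *If the $(k+1)$-th singular value of a compact Hankel operator on $L^2(0,\infty)$ is positive and simple, then the Laplace transform of its singular function has exactly $k$ zeros in the open right half-plane, counted with multiplicity.*

This gives the count in part (i). The zeros are closed under conjugation because $f_k$ is real. They are simple by Eq. (15) below.

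### Approximation of the Airy Function

**Lemma 2.** *There are $v\in X_k$ and $\delta\ge k^{-A}$ such that $\mathcal R(r)=\operatorname{Ai}(r+b)-v(r)$ satisfies*
$$|\mathcal R(r)|+|\mathcal R'(r)|\le k^A\sigma_ke^{-\delta r}\qquad(r\ge0).$$

*Proof.* Write $f=f_k$, $m=\hat f$ and $Kf=\lambda f$. Let $\mu$ be the eigenvalue of $L$, with $a=1$, on $f$. The function $m$ is entire. By (9) and integration by parts, in the half-plane $\operatorname{Re}s\ge-1/(Ck)$,
$$|m|+|m'|\le\frac{k^A}{1+|s|},\qquad m(s)=\frac1s+\frac{f'(0)}{s^2}+\frac{f''(0)}{s^3}+O\big(k^A|s|^{-4}\big).\tag{14}$$
The Laplace transform of the equation for $f$ is $m''+(s^2-b)m'+(s-\mu)m=0$. It implies
$$m'(s)m(-s)+m(s)m'(-s)+(s^2-b)m(s)m(-s)=-1.\tag{15}$$
Indeed, the left-hand side has derivative zero, and it tends to $-1$ as $s\to i\infty$.

On the imaginary axis, (14) and (15) give $|m(s)|\ge k^{-A}/(1+|s|)$. By the bound on $m'$, an inequality of this form persists in a strip $|\operatorname{Re}s|\le\delta$, where $\delta$ is a negative power of $k$.

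Put $\Theta(s)=m(-s)/m(s)$. By (14), there is a quadratic polynomial $P$ in $(1+s)^{-1}$ such that $|\Theta-P|\le k^A(1+|s|)^{-3}$ in this strip. Therefore
$$\mathcal R(r):=\frac\lambda{2\pi i}\int_{\operatorname{Re}s=\delta}e^{-sr}(\Theta-P)\,ds$$
obeys the stated bound. It remains to show that $\operatorname{Ai}(r+b)-\mathcal R(r)$ belongs to $X_k$.

For $\operatorname{Re}s>0$ we have $\int_{\mathbb R}e^{sr}\operatorname{Ai}(r+b)\,dr=e^{s^3/3-bs}$. By (8), $f$ is bounded on the real line. Multiplying (8) by $e^{sr}$ and integrating gives
$$e^{s^3/3-bs}m(s)=\lambda\big[m(-s)+m_-(s)\big],\qquad m_-(s)=\int_{-\infty}^0e^{sr}f(r)\,dr .$$
Hence
$$\Xi(s):=e^{s^3/3-bs}-\lambda(\Theta-P)=\lambda\big(m_-/m+P\big).$$
The first expression is $O(|s|^{-3})$ on the line $\operatorname{Re}s=\delta$. The second shows that $\Xi$ is meromorphic and $O(|s|)$ at infinity in $\operatorname{Re}s\ge\delta$. Its only possible poles there are simple poles at the $k$ zeros of $m$.

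By the Phragmén–Lindelöf principle, $\Xi=O(|s|^{-3})$ at infinity throughout this half-plane. For $r\ge0$ we may thus close the contour to the right in
$$\operatorname{Ai}(r+b)-\mathcal R(r)=\frac1{2\pi i}\int_{\operatorname{Re}s=\delta}e^{-sr}\,\Xi(s)\,ds .$$
The sum of the residues belongs to $X_k$. ∎

### The Upper Bound

The space $X_k$ is invariant under translations. With $v$ as in Lemma 2, it therefore contains
$$v_j(r)=\Lambda_j^{-1}\int_0^\infty v(r+y)F_j(y)y^{a-1}dy .$$
By (8), $F_j-v_j$ is the same integral with $\mathcal R$ in place of $v$. For $j\le n<k$ we have $\Phi(j)\le\Phi(n)+C$. Lemmas 1 and 2 and Eq. (13) then give
$$\frac{\|F_j-v_j\|_H}{\|F_j\|}\le k^A\frac{\sigma_k}{|\Lambda_j|}\le k^Ae^{\Phi(n)-\Phi(k)} .$$
Inserting this in (3) and enlarging $A$ proves part (ii). ∎

### The Lower Bound

Fix $n$, write $F=F_n$ and $\Lambda=\Lambda_n$, and let $X$ be any space (4). As is usual for exponential sums (compare [8]), we construct a test function that annihilates $X$.

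Fix an integer $q\ge2a+2$, and define the entire function
$$M(s)=\int_0^\infty e^{-sy}F(y)y^{a-1}dy .$$
Subtract from $F$ a polynomial times $e^{-2y}$ that matches its first $q$ Taylor coefficients, and integrate the remainder by parts. This shows that $M(s)\sim\Gamma(a)s^{-a}$ as $|s|\to\infty$ in $\operatorname{Re}s\ge-1$. So $M$ has finitely many zeros there. Let $\Pi$ be the monic polynomial with these zeros, and let $p$ be its degree.

By counting dimensions, there is a function $\phi\in\operatorname{span}(f_0,\dots,f_{k+p+q})$ with $\|\phi\|_2=1$ such that

- $\hat\phi$ is divisible by $\Pi(s)\prod_j(s-s_j)$, and
- $\phi^{(i)}(0)=0$ for $i<q$.

By (13), $\|K\phi\|_2\ge\sigma_{k+p+q}\ge k^{-A}e^{-\Phi(k)}$. By (9), $|\hat\phi(s)|\le k^A(1+|s|)^{-q-1}$ for $\operatorname{Re}s\ge-1/(Ck)$.

Outside discs of radius comparable to $1/k$ about the zeros of $M$, we have $|M|\ge k^{-A}(1+|s|)^{-a}$ in this half-plane. Inside these discs we apply the maximum principle to $\hat\phi/M$. The result is
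$$|\hat\phi(s)/M(s)|\le k^A(1+|s|)^{-a-3}\qquad(\operatorname{Re}s\ge0).$$
Thus $\hat\phi/M=\hat\chi$ for a function $\chi$ supported in $[0,\infty)$. Its $L^2$ norm, its values and its first $\lfloor a\rfloor+1$ derivatives on $\mathbb R$ are bounded by $k^A$. In particular, $|\chi(t)|\le k^A\min(1,t^a)$.

Put $\xi=\overline{K\phi}/\|K\phi\|_2$ and $\mathcal T=\chi*\xi$. The Cauchy–Schwarz inequality gives $|\mathcal T(r)|\le k^A\min(1,r^a)$, and therefore
$$\Big|\int_0^\infty\mathcal Tw\,dr\Big|\le\Big(\int_0^\infty\frac{|\mathcal T|^2r^{1-a}}{1+r^2}\,dr\Big)^{1/2}\|w\|_H\le k^A\|w\|_H.\tag{16}$$
The transform $\hat{\mathcal T}=\hat\chi\hat\xi$ is divisible by $\prod_j(s-s_j)$ in the right half-plane. Hence $\int\mathcal Tv=0$ for all $v\in X$. On the other hand, $\chi*(y^{a-1}F)=\phi$, so (8) gives
$$\int_0^\infty\mathcal TF\,dr=\Lambda^{-1}\int_0^\infty\xi\,K\phi\,dr=\Lambda^{-1}\|K\phi\|_2 .$$
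Taking $w=F-v$ in (16), we obtain $\operatorname{dist}_H(F,X)\ge k^{-A}e^{-\Phi(k)}$. Together with (2), this proves part (iii). ∎

## V. Applications

### Comparison with Real Parameters

**Proposition 2.** *Fix $n$. For any sequence of spaces (4) with real parameters, repetitions allowed,*
$$\liminf_{k\to\infty}\frac1k\log\big[E_n(X)-E_n\big]\ge-2\gamma,\qquad\gamma=\log(2+\sqrt3).$$

*Proof.* Pass to a subsequence that realizes the lower limit, and fix $\epsilon>0$. Append $\lfloor\epsilon k\rfloor$ further positive parameters whose rescaled values $k^{-1/3}s_j$ have limiting distribution $e^{-\xi}d\xi$. This can only lower $E_n(X)$. Along a further subsequence, $k^{-1}\sum_j\delta_{k^{-1/3}s_j}$ converges on $[0,\infty]$ to a measure $\nu$. This measure has mass $1+\epsilon$ and satisfies $\nu\ge\epsilon e^{-\xi}d\xi$.

Keep $F$, $\Lambda$, $M$ and $q$ as above, and define
$$B(s)=\prod_j\frac{s-s_j}{s+s_j},\qquad\hat{\mathcal T}(s)=\frac{B(s)}{(1+s)^q},\qquad G(r)=\int_0^\infty\mathcal T(t)F(r+t)\,dt .$$
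For $r\ge0$, we may replace $F$ by $F-v$ in this integral, for any $v\in X$. The factor $(1+s)^{-q}$ averages against $t^{q-1}e^{-t}/(q-1)!$, which maps the energy space boundedly into $L^2(0,\infty)$. The factor $B$ is bounded by one in the right half-plane and so acts as a contraction on $L^2(0,\infty)$. Hence
$$\|G\|_{L^2(0,\infty)}\le C\operatorname{dist}_H(F,X).\tag{17}$$

By (8), for $\operatorname{Re}s>0$,
$$\int_{\mathbb R}e^{sr}G(r)\,dr=\Lambda^{-1}e^{s^3/3-bs}M(s)B(s)(1+s)^{-q}.$$
Put $s=k^{1/3}z$, with $z=\alpha+it$ and $\alpha>0$. The logarithm of the modulus of this transform, divided by $k$, converges locally uniformly for $t\ne0$ to
$$\varphi(z)=\operatorname{Re}\frac{z^3}3+\int\log\Big|\frac{z-\xi}{z+\xi}\Big|\,d\nu(\xi).$$
Direct differentiation gives
$$\partial_t\varphi=2\alpha t(Z-1),\qquad Z=\int\frac{2\xi\,d\nu(\xi)}{[(\alpha-\xi)^2+t^2]\,[(\alpha+\xi)^2+t^2]} .$$
For $t>0$, the function $Z$ has negative $t$-derivative and decreases from $\infty$ to $0$. So $\varphi$ has a unique nondegenerate maximum in $t>0$, and the maximal value $\mathcal M(\alpha)$ is smooth in $\alpha$.

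On the ray $\arg z=\pi/6$ we have $\operatorname{Re}z^3=0$ and $|z-\xi|/|z+\xi|\ge\tan(\pi/12)=e^{-\gamma}$. Therefore
$$\mathcal M(\alpha)\ge-(1+\epsilon)\gamma\qquad(\alpha>0).\tag{18}$$
Evaluating $\varphi$ at $t=\alpha/2$ shows that $\mathcal M(\alpha)\to\infty$ as $\alpha\to\infty$.

Define
$$p_\pm(\alpha)=\limsup_k\frac1k\log\big\|e^{k^{1/3}\alpha r}G\big\|_{L^2(\mathbb R_\pm)} .$$
Both functions are convex by Hölder's inequality, and $p_-$ is nonincreasing. Plancherel's theorem gives $\max(p_+,p_-)=\mathcal M$ for $\alpha>0$. Here small $|t|$ is controlled by the monotonicity of $|B|$ in $|t|$, and large $|t|$ by $|B|\le1$ and Gaussian decay. In particular, $p_+=\mathcal M$ for large $\alpha$.

Let $\alpha_*$ be the infimum of the positive $\alpha$ for which $p_+(\alpha)=\mathcal M(\alpha)$. If $\alpha_*=0$, convexity gives $p_+(0)\ge\inf\mathcal M$.

If $\alpha_*>0$, then $\mathcal M=p_-$ on $(0,\alpha_*)$, so $\mathcal M'(\alpha_*)\le0$. The convex function $p_+\le\mathcal M$ touches $\mathcal M$ at $\alpha_*$, and hence has nonpositive right derivative there. It follows that $p_+(0)\ge\mathcal M(\alpha_*)$.

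In both cases (18) gives $p_+(0)\ge-(1+\epsilon)\gamma$. Now use (17) and (2), and let $\epsilon\to0$. ∎

### The Quartic Potential and the Quartic Anharmonic Oscillator

The quartic potential of Ref. [1] corresponds to $g=0$. The oscillator $p^2+x^2+x^4/10$ treated there is unitarily equivalent to $10^{-1/3}H$ with $g=10^{2/3}$. For a fixed even level of either system, our results compare as follows.

| Basis of $k$ functions | Eigenvalue error |
|---|---|
| Sturmians with one optimized energy [1] | at least a positive constant |
| Optimized oscillator basis [4], or any real centered Gaussians | at least $(2+\sqrt3)^{-2k-o(k)}$ |
| The space $X_k$ | $e^{-2\pi k-2\kappa gk^{1/3}+O(\log k)}$ |
| Any space (4) | no better than $X_k$, up to a power of $k$ |

The first row is consistent with the ground-state values $1.102$, $1.081$ and $1.080$ reported in Ref. [1] for $p^2+x^4$ at orders zero, one and two. The exact value is $1.060\ldots$

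Asymptotically, each function in $X_k$ gains $2\pi/\log10\approx2.73$ decimal digits, whereas real parameters gain less than $1.15$. For the same high accuracy, real parameters therefore require more than $2.38$ times as many functions.

### Highly Excited Levels

Uniformly for $n<k$, we have $\Phi(k)-\Phi(n)=(k-n)[\pi+O(k^{-2/3})]$. Given $p>0$, the bound (5) therefore provides a constant $C_p$ such that
$$0\le E_n(X_k)-E_n\le k^{-p}\qquad\text{for all }n\le k-C_p\log k .$$
Thus one $k\times k$ secular equation determines $k-O(\log k)$ levels. This is asymptotically one level per basis function, which is the most that any Rayleigh–Ritz basis can provide.

## VI. Discussion and Conclusion

With a single energy parameter, the harmonic oscillator Sturmians cannot reproduce the even levels of a quartic oscillator at any order. With independent complex parameters, they converge at the rate (7) for every sign and size of $g$, in every dimension and angular momentum sector. This rate is optimal within the family (4) and exponentially better than that of every real member of the family. A similar gain from complex poles is familiar in the rational approximation of $e^{-x}$ [18].

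Three remarks delimit the result.

1. The parameters computed for $g=0$ can be reused for every $g\ge0$. Indeed, $\operatorname{Ai}(r+b)$ is then a left translate of $\operatorname{Ai}(r)$, so the bound of Lemma 2 for $b=0$ applies to it. The proof of (5) gives an error of at most $k^Ae^{-2\pi k}$ for each fixed level and coupling.

2. The estimates concern the size of the secular equation in exact arithmetic. Finding the parameters requires the function $f_k$, for which an algorithm is given in Ref. [12]. We make no claim about conditioning or total computational cost, and we report no numerical calculations.

3. The secular equation can be set up for other potentials, but our proofs use the Airy equation (8). The optimal rates for polynomials of higher degree and for the Gaussian well of Ref. [1] are not determined here.
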